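\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{asmp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
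\newtheorem{exm}{Example}

\begin{document}

\title[Convergence and Entropy Production]{Convergence Rates and Entropy Production\\ for Non-Reversible Markov Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyapunov functions and hitting times control the time averages of a Markov process. Without reversibility or monotonicity, they do not control its law at a fixed time. We show that one more number, the entropy production rate $\sigma$, is enough. On any Polish state space, the mixing time is at most a universal multiple of $\thit+\sigma\thit^2$, where $\thit$ is the hitting time of large sets. Among processes with given entropy production and given mean hitting time of a point, Brownian motion with drift on a circle is asymptotically the slowest, at every level of total variation. We deduce exponential rates of convergence from a Lyapunov function, with the optimal leading constant, and obtain explicit rates for diffusions on metric graphs with cycles.
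\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal description of the problem and the results}
Let $X$ be a Markov process with generator $\CL$, transition kernel $P^t(x,\cdot)$ and stationary distribution $\Pi$. Write $d_x(t)$ for the total variation distance between $P^t(x,\cdot)$ and $\Pi$. Exponential decay of $d_x(t)$ is usually proved by finding a Lyapunov function $V\ge1$:
\begin{equation}\label{eq:drift}
\CL V\le -kV+b\,1_C .
\end{equation}
Ichiba and Sarantsev \cite[Section 6.3]{IS} discuss the problem of turning the constants in \eqref{eq:drift} into an explicit rate, and they solve it for a class of Walsh diffusions. If $C$ is the origin and the radial part is dominated by a stochastically ordered reflected diffusion, then the rate is at least $k$.

A Walsh diffusion lives on a star of rays, and this conclusion fails as soon as the state space has a cycle. Brownian motion on a circle with a large drift has a Lyapunov function $V\le e^2$, with a one-point set $C$ and with $k$ as large as we like. Its rate of convergence does not depend on the drift. The process runs like an accurate clock, and hitting times do not detect this.

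We show that a single number controls this obstruction. It is the {\it entropy production rate} $\sigma$, which measures how quickly the stationary process can be told from its time reversal. It vanishes for reversible processes, and it can be bounded from the coefficients without knowing $\Pi$ or $P^t$. All constants in the following results are independent of the process and of its state space.

\smallskip
(a) The mixing time and the hitting time of large sets satisfy (Theorem \ref{thm:hit})
$$\thit/16\le \tmix\le 72\,\thit+8192\,\sigma\thit^2 .$$

(b) Let $T$ be the hitting time of a point, or any other stopping time at which $X$ has forgotten its initial position. Let $m$ be the mean of $T$ in the stationary process. By time $\theta\sigma m^2+C(\theta,\eta)(m+\E_xT)$, the distance $d_x$ is at most $\Theta(\theta)+\eta$. Here $\Theta$ is the total variation profile of Brownian motion on a circle, and it cannot be lowered at any $\theta$ (Theorem \ref{thm:circle}).

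\smallskip
(c) A Lyapunov function gives an explicit exponential rate. When the term $\sigma m^2$ dominates, the rate is at least $(1-o(1))\pi^2/(\sigma m^2)$, and $\pi^2$ is optimal (Theorem \ref{thm:lyap}).

\smallskip
(d) In $L^2(\Pi)$ the rate is at least $1/(16\tau+\sigma\tau^2)$, where $1/\tau$ is the singular value gap of $\CL$. The coefficient of $\sigma\tau^2$ is optimal (Theorem \ref{thm:L2}).

\subsection{Historical review}
The method of \cite{IS} comes from Lund, Meyn and Tweedie \cite{LMT} and needs stochastic ordering. General quantitative forms of Harris' theorem \cite{MT,Bax,HM} need a minorization of $P^t$ at a fixed time, which is often the hardest quantity to estimate. It can be replaced by a local Poincar\'e inequality for $\Pi$ \cite{BCG}, or by reflection coupling for diffusions in $\R^d$ \cite{EGZ}.

For reversible chains, Aldous \cite{Ald} proved that mixing times are equivalent to hitting times. The form $\tmix\asymp\thit$ is due to Oliveira \cite{Oli} and to Peres and Sousi \cite{PS}, and it was extended to general state spaces in \cite{ADS}. This corresponds to the case $\sigma=0$ of (a). Without reversibility, $\thit$ is equivalent only to the mixing time of time averages \cite{ALW,Oli,PS}. If all jump rates are at most one, a comparison of Poisson laws then gives the folklore bound $\tmix=O(\thit+\thit^2)$, which says nothing about diffusions. Such chains have $\sigma\le2$, so (a) contains this bound too. The use of a maximal function together with hitting times is borrowed from Basu, Hermon and Peres \cite{BHP}.

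The singular value gap was introduced by Chatterjee \cite{Cha}; see also \cite{Xu}. It too controls only time averages. Eberle and L\"orler \cite{EL} recently showed that the $L^2$ relaxation time is equivalent to the inverse singular value gap of two independent copies. Like them, we use a theorem of Wei \cite{Wei} in (d), but we need the gap of one copy only.

The idea that an accurate clock must produce entropy comes from stochastic thermodynamics \cite{BS}. Oberreiter, Seifert and Barato \cite{OSB} conjectured a bound of this kind for the slowest eigenvalue of a finite chain. Gu \cite{Gu} proved it with an extra factor that depends on the eigenvector, and observed equality on the circle. Shiraishi \cite{Shi2} bounded the asymmetry of correlations by the entropy production. Lemma \ref{lem:energy} is a version of the Cauchy--Schwarz argument in the last two papers. To our knowledge, the bounds (a)--(d) are new.

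\subsection{Overview of the paper}
Section 2 contains the definitions and the extremal example. In section 3, we show that finite entropy production makes the semigroup vary slowly in time, and we prove (a). Section 4 proves (b), which is the central result. In section 5, we prove (c) and (d) and treat metric graphs. Two auxiliary lemmas are in the Appendix.

\section{Background and Definitions}

\subsection{Notation}
The following assumption is in force throughout.

\begin{asmp}\label{asmp:main}
$X=(X(t),\,t\ge0)$ is a non-explosive Markov process on a Polish space $E$, with right-continuous paths, a Borel transition kernel $P^t$ and a stationary distribution $\Pi$. It is strong Markov for a filtration $(\mathcal F_t)$ which satisfies the usual conditions and may contain extra randomness.
\end{asmp}

We write $(\nu,f)=\int f\,d\nu$. For probability measures, $\norm{\nu-\nu'}_{\TV}:=\sup_A|\nu(A)-\nu'(A)|$, and $\Ent$ denotes relative entropy. Put
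$$d_x(t):=\norm{P^t(x,\cdot)-\Pi}_{\TV},\qquad \beta(t):=\int d_x(t)\,\Pi(dx),\qquad \ol P^M:=\frac1M\int_0^MP^s\,ds .$$
The functions $d_x$ and $\beta$ are nonincreasing. The inner product and the norm of the complex space $L^2(\Pi)$ are $\langle\cdot,\cdot\rangle$ and $\norm\cdot$. On this space $(P^t)$ is a strongly continuous contraction semigroup. Its generator is $\CL$, with adjoint $\CL^*$. Define
$$\CE_h(f):=\frac1{2h}\,\E_\Pi|f(X(h))-f(X(0))|^2,\qquad \CE(f):=\varlimsup_{h\downarrow0}\CE_h(f).$$
We have $\CE_h(f)=h^{-1}\re\langle f-P^hf,f\rangle$. Hence for $f\in D(\CL)$,
\begin{equation}\label{eq:dissipation}
\CE(f)=-\re\langle\CL f,f\rangle,\qquad \frac d{dt}\norm{P^tf}^2=-2\CE(P^tf).
\end{equation}
The same holds for $\CL^*$ and the adjoint semigroup.

\subsection{Definition of entropy production}
Let $Q_h$ and $Q_h'$ be the laws of $(X(0),X(h))$ and $(X(h),X(0))$ under $\PP_\Pi$. Put $\ol Q_h:=(Q_h+Q_h')/2$. Then $Q_h=(1+\psi_h)\ol Q_h$, where $|\psi_h|\le1$ and $\psi_h(y,x)=-\psi_h(x,y)$.

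\begin{defn}
The {\it entropy production rate} of $X$ is
$$\sigma:=\varliminf_{h\downarrow0}\sigma_h,\qquad \sigma_h:=\frac2h\int\psi_h^2\,d\ol Q_h .$$
\end{defn}

We always assume $\sigma<\infty$. This excludes, for instance, deterministic rotations and kinetic Langevin dynamics.

\begin{rmk}
In physics $\sigma$ is called the pseudo-entropy production \cite{Shi1}. The usual rate is defined through
$$\Ent(Q_h\mid Q_h')=\int\psi_h\log\frac{1+\psi_h}{1-\psi_h}\,d\ol Q_h\ge h\sigma_h .$$
It is therefore at least $\sigma$, and all our upper bounds hold for it as well.
\end{rmk}

\begin{exm}
A reversible process has $\sigma=0$. For a finite chain with jump rates $q(x,y)$ and flows $J_{xy}=\Pi(x)q(x,y)$, we have $\sigma=\sum_{x\ne y}(J_{xy}-J_{yx})^2/(J_{xy}+J_{yx})$, with $0/0=0$. This is at most twice the mean jump rate.
\end{exm}

\begin{exm}\label{ex:sde}
Let $dX=(-\nabla U+u)(X)\,dt+dW$ in $\R^d$, where $U\in C^2$ and $u$ is bounded and Borel. The process with $u=0$ is symmetric with respect to $e^{-2U}dx$. Girsanov's theorem and Lemma \ref{lem:girsanov} give $\sigma\le2(\Pi,|u|^2)\le2\sup|u|^2$, whatever $d$ and $U$ are.
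\end{exm}

\subsection{Forgetting times}

\begin{defn}
A {\it forgetting time} is an a.s. finite stopping time $T$ such that the law $\nu$ of $X(T)$ under $\PP_x$ does not depend on $x$. We put $m_x:=\E_xT$ and $m:=\E_\Pi T$.
\end{defn}

The name follows Lov\'asz and Winkler \cite{LW}. Examples are the hitting time of a point, a stopping rule which samples from $\Pi$, and a regeneration time obtained by splitting the resolvent. We assume $0<m<\infty$. (If $m=0$, then $\Pi$ is a point mass.) The next lemma is the standard shift-coupling estimate \cite{AT}.

\begin{lemma}\label{lem:shift}
For all $M>0$, $t\ge0$ and $x\in E$,
$$\text{\rm(a)}\ \ \norm{\ol P^M(x,\cdot)-\Pi}_{\TV}\le\frac{m_x+m}M;\qquad\text{\rm(b)}\ \ d_x(t+2M)\le\beta(t)+\frac{m_x+m}M .$$
\end{lemma}

\begin{proof}
For $0\le f\le1$, the integrals of $f(X(s))$ over $[0,M]$ and over $[T,T+M]$ differ by at most $T$. So $\nu\ol P^M$ is within $m_x/M$ of $\ol P^M(x,\cdot)$, and within $m/M$ of $\Pi$. This proves (a).

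Next, $d_y(t+M)\le\int d_z(t)P^s(y,dz)$ for $0\le s\le M$. By the strong Markov property,
$$d_x(t+2M)\le\PP_x(T>M)+\int d_y(t+M)\,\nu(dy)\le\frac{m_x}M+\int d_z(t)\,\nu\ol P^M(dz).$$
The last integral is at most $\beta(t)+m/M$.
\end{proof}

\subsection{Brownian motion with drift on a circle}\label{sec:circle}
Take $E=\R/2\mathbb Z$ and $\CL f=f''+vf'$ with $v>1$. The drift only rotates the law of $X(t)$. Therefore, for every $v$,
\begin{equation}\label{eq:Theta}
d_x(t)=\Theta(t):=\int_0^1\Big|\sum_{j\ge1}e^{-\pi^2j^2t}\cos(\pi jy)\Big|\,dy,\qquad t>0 .
\end{equation}
The function $\Theta$ is continuous, and $\Theta(t)\sim\frac2\pi e^{-\pi^2t}$ as $t\to\infty$. As in Example \ref{ex:sde}, now with $u=v/\sqrt2$, we get $\sigma\le v^2$.

Let $T$ be the hitting time of $0$. From $x\in(0,2]$, it is at most the time which $x+vt+\sqrt2W(t)$ needs to reach $2$. Hence
\begin{equation}\label{eq:circle}
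m_x\le2/v,\qquad m\le1/v,\qquad \sigma m^2\le1,\qquad \E_xe^{(v-1)T}\le e^2 .
\end{equation}
So the Lyapunov rate $v-1$ is unbounded, while the rate of convergence stays equal to $\pi^2$.

\section{Mixing Times and Hitting Times of Large Sets}

\subsection{Main result}
Let $T_A$ be the first time $X$ is in $A$. Define
\begin{align*}
\tmix&:=\inf\{t\mid d_x(t)\le1/4\text{ for all }x\},\\
\thit&:=\sup\{\E_xT_A\mid x\in E,\ A\text{ closed},\ \Pi(A)>1/4\}.
\end{align*}

\begin{thm}\label{thm:hit}
We have $\ \thit/16\le\tmix\le72\,\thit+8192\,\sigma\thit^2$.
\end{thm}

In section \ref{sec:circle}, $\thit\le2/v$ and $\sigma\thit^2\le4$, while $\tmix$ does not depend on $v$. So the last term is needed and has the right order.

\subsection{Regularity of the semigroup in time}

\begin{lemma}\label{lem:energy}
For $f\in D(\CL)$ and bounded $g$ with $\CE(g)<\infty$,
$$|\langle\CL f,g\rangle|^2\le\CE(f)\big(\CE(g)+\sigma\norm g_\infty^2\big).$$
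The same is true with $\CL^*$ in place of $\CL$.
\end{lemma}

\begin{proof}
Write $\Delta f=f(y)-f(x)$ and $g^\circ=(g(x)+g(y))/2$. The measure $\ol Q_h$ is symmetric and $\Delta f$ is antisymmetric. The antisymmetric part of $(1+\psi_h)g(x)$ is $\psi_hg^\circ-\Delta g/2$. Therefore
$$\langle P^hf-f,g\rangle=\int\Delta f\;\ol{g(x)}\,dQ_h=\int\Delta f\;\ol{(\psi_hg^\circ-\Delta g/2)}\,d\ol Q_h .$$
When we square the second factor, the cross term vanishes by stationarity:
$$2\re\int\psi_h\,\ol{g^\circ}\,\Delta g\,d\ol Q_h=\int\psi_h\,\Delta(|g|^2)\,d\ol Q_h=\int\Delta(|g|^2)\,dQ_h=0 .$$
The Cauchy--Schwarz inequality now gives
$$|\langle P^hf-f,g\rangle|^2\le2h\,\CE_h(f)\cdot\frac h2\big(\sigma_h\norm g_\infty^2+\CE_h(g)\big).$$
Divide by $h^2$, and let $h\downarrow0$ along a sequence with $\sigma_h\to\sigma$. For the adjoint, replace $\psi_h$ by $-\psi_h$.
\end{proof}

Let $\CS$ be the class of functions $f=\ol P^\eps f_0$, where $\eps>0$ and $f_0:E\to[0,1]$ is Borel. Such $f$ lies in $D(\CL)$, and we use the version $\CL f:=(P^\eps f_0-f_0)/\eps$. For {\it every} $x$, the function $t\mapsto P^tf(x)$ is Lipschitz, with derivative $P^t\CL f(x)$ almost everywhere. For $t,M>0$, put
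$$f^*_{t,M}:=\max_{t\le s\le t+M}P^sf,\qquad \alpha(t,M):=\sup_{f\in\CS}(\Pi,f^*_{t,M}-f),\qquad \phi(t):=\frac{\sqrt{1+2\sigma t}}t .$$
The function $\phi$ is decreasing. If $t=c+2\sigma c^2$ with $c>0$, then $t^2=ct+2\sigma c^2t\ge c^2(1+2\sigma t)$. Thus
\begin{equation}\label{eq:phi}
\phi(c+2\sigma c^2)\le1/c .
\end{equation}

\begin{lemma}\label{lem:smooth}
For $f\in\CS$ we have $\norm{\CL P^tf}\le\phi(t)/4$. Consequently, $\alpha(t,M)\le M\phi(t)/8$.
\end{lemma}

\begin{proof}
Take $g\in D(\CL^*)$ with $\norm g=1$. Put $g_s:=(P^s)^*g$ and $f_s:=P^sf-\frac12$, so that $|f_s|\le\frac12$. For every $s\in[0,t]$ we have $\langle g,\CL P^tf\rangle=\langle\CL^*g_s,f_{t-s}\rangle$. Apply Lemma \ref{lem:energy}, integrate in $s$, and use \eqref{eq:dissipation}:
$$t\,|\langle g,\CL P^tf\rangle|\le\Big(\int_0^t\CE(g_s)\,ds\Big)^{1/2}\Big(\int_0^t\Big[\CE(f_s)+\frac\sigma4\Big]ds\Big)^{1/2}\le\Big(\frac12\Big)^{1/2}\Big(\frac18+\frac{\sigma t}4\Big)^{1/2}.$$
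This proves the first claim, since $D(\CL^*)$ is dense. Next,
$$f^*_{t,M}\le P^tf+\int_t^{t+M}(P^s\CL f)_+\,ds .$$
The function $P^s\CL f$ has mean zero, so its positive part has mean at most $\phi(s)/8$.
\end{proof}

The measure $P^t(x,\cdot)$ need not be absolutely continuous with respect to $\Pi$. The following lemma shows that test functions from $\CS$ are nevertheless sufficient.

\begin{lemma}\label{lem:test}
If $P^tf(x)-(\Pi,f)\le c$ for all $f\in\CS$, then $d_x(t')\le c$ for all $t'>t$.
\end{lemma}

\begin{proof}
Take $f=\ol P^\eps P^r1_A$ with $r\ge0$. We see that $s\mapsto P^s(x,A)-\Pi(A)$ has average at most $c$ over every bounded interval in $[t,\infty)$. So it is at most $c$ for a.e. $s>t$. Let $A$ run over a countable algebra which generates the Borel sets. Then $d_x(s)\le c$ for a.e. $s>t$, and by monotonicity for all $s>t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hit}}
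\noindent{\it Step 1: Upper bound.} Assume $\thit<\infty$. Take $f\in\CS$, a median $c\in[0,1]$ of $P^tf$ under $\Pi$, and $\eps>M\phi(t)/2$. By Lemma \ref{lem:smooth}, $\Pi(f^*_{t,M}-P^tf>\eps)<1/4$. Hence $\{f^*_{t,M}\le c+\eps\}$ contains a closed set $A$ with $\Pi(A)>1/4$. On $\{T_A\le M\}$ we have $P^{t+M-T_A}f(X(T_A))\le c+\eps$. So for all $x$,
$$P^{t+M}f(x)\le c+\eps+(1-c)\,\thit/M .$$
The same argument for $1-f$ gives $P^{t+M}f\ge c-\eps-c\,\thit/M$ everywhere. This is then also a lower bound for $(\Pi,f)$. Subtract, let $\eps$ decrease, and use Lemma \ref{lem:test}:
$$d_x(t')\le M\phi(t)+\thit/M,\qquad t'>t+M .$$
For any $a>\thit$, choose $M=8a$ and $t=64a+8192\,\sigma a^2$. By \eqref{eq:phi}, the right-hand side is at most $1/4$.

\medskip
\noindent{\it Step 2: Lower bound.} If $d_x(t)\le1/4$ for all $x$, then $d_x(2t)\le2(1/4)^2=1/8$. If $\Pi(A)>1/4$, it follows that $P^{2t}(x,A)\ge1/8$ for all $x$. Hence $\E_xT_A\le16t$. \qed

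\section{Comparison with the Circle}

\subsection{Main result}
Recall the function $\Theta$ from \eqref{eq:Theta}.

\begin{thm}\label{thm:circle}
For all $\theta,\eta>0$ there is a constant $C=C(\theta,\eta)$ such that, for every process satisfying Assumption \ref{asmp:main} and every forgetting time,
\begin{equation}\label{eq:beta-sharp}
\beta(\theta\sigma m^2+Cm)\le\Theta(\theta)+\eta,
\end{equation}
\begin{equation}\label{eq:d-sharp}
d_x(t)\le\Theta(\theta)+\eta\quad\text{for}\quad t\ge\theta\sigma m^2+C(m+m_x).
\end{equation}
\end{thm}

Letting $v\to\infty$ in \eqref{eq:Theta} and \eqref{eq:circle}, we see that $\Theta(\theta)$ cannot be replaced by a smaller number, for any $\theta$. We derive the theorem from a statement about sequences of processes.

\begin{prop}\label{prop:limit}
Take a sequence of processes, each with a forgetting time of mean $m=1$. Let $\Sigma_n\ge\sigma_n$ and $\Sigma_n\to\infty$. Then for all $\theta,M>0$,
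$$\varlimsup_{n\to\infty}\alpha_n(\theta\Sigma_n,M)\le\Theta(\theta).$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:circle}]
For $f\in\CS$ we have
$$P^{t+M}f=\frac1M\int_0^MP^sP^{t+M-s}f\,ds\le\ol P^Mf^*_{t,M}.$$
By Lemmas \ref{lem:shift}(a) and \ref{lem:test}, $d_x(t')\le\alpha(t,M)+(m_x+m)/M$ for $t'>t+M$. Integrating, we get
\begin{equation}\label{eq:tauber}
\beta(t')\le\alpha(t,M)+2m/M,\qquad t'>t+M .
\end{equation}
Suppose that no $C$ works in \eqref{eq:beta-sharp}. After rescaling time, we have processes with $m=1$ and $\beta_n(\theta\sigma_n+n)>\Theta(\theta)+\eta$. Put $\Sigma_n:=\sigma_n+n/(2\theta)$ and $M:=4/\eta$. Then \eqref{eq:tauber} gives $\alpha_n(\theta\Sigma_n,M)>\Theta(\theta)+\eta/2$ for $n>2M$. This contradicts Proposition \ref{prop:limit}.

To get \eqref{eq:d-sharp}, use \eqref{eq:beta-sharp} with $\eta/2$ and Lemma \ref{lem:shift}(b) with $M=2(m_x+m)/\eta$, and enlarge $C$.
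\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}
The idea is that, at times of order $\Sigma_n$, the process remembers nothing but a phase on a circle. The forgetting time bounds the period of this phase from above. The entropy production bounds its diffusion coefficient from below.

We mostly drop the index $n$. Every process starts from its stationary distribution. For functions on $E$, the symbol $o(1)$ refers to the norm of $L^2(\Pi)$. Take any $f=f_n\in\CS$. Fix $\delta\in(0,\theta/2)$ and put $\theta':=\theta-2\delta$. Since $\Theta$ is continuous, it suffices to show that every subsequence has a further subsequence along which
\begin{equation}\label{eq:goal}
\varlimsup\,(\Pi,f^*_{\theta\Sigma,M}-f)\le\Theta(\theta').
\end{equation}
So we may pass to subsequences freely. In particular, assume $(\Pi,f)\to c_0$.

\medskip
\noindent{\it Step 1: Tightness.} The function $t\mapsto\norm{P^tf}^2$ is nonincreasing, with values in $[0,1]$. By the pigeonhole principle, there are $t_n\in[\delta\Sigma,2\delta\Sigma]$ with
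\begin{equation}\label{eq:pigeon}
\norm{P^{t_n-\sqrt\Sigma}f}^2-\norm{P^{t_n+\sqrt\Sigma}f}^2\to0 .
\end{equation}
Let $\mathcal C:=C(\R,[0,1])$, with locally uniform convergence. Define $z_x\in\mathcal C$ by
$$z_x(s):=P^{(t_n+s)\vee0}f(x).$$
Since $\sigma\le\Sigma$, Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:derivative}
\sup_n\ \sup_{t\ge\delta\Sigma/2}\norm{\CL P^tf}<\infty .
\end{equation}
So $\E\int_{-K}^K|z'_{X(0)}(s)|^2ds$ is bounded for large $n$, for every $K$. By the Arzel\`a--Ascoli criterion, the random functions $z_{X(0)}$ are tight in $\mathcal C$. The same is true with $\theta\Sigma$ in place of $t_n$.

\medskip
\noindent{\it Step 2: The process acts by translation.} We claim that, for every tight sequence of stopping times $S=S_n$,
\begin{equation}\label{eq:translation}
z_{X(S)}-z_{X(0)}(S+\cdot)\to0\quad\text{locally uniformly, in probability}.
\end{equation}
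It is enough to treat $S\le K$ and the interval $[-K,K]$, for each fixed $K$. For $r\le K$ and $|s|\le2K$, put $N_r(s):=z_{X(r)}(s-r)$. For large $n$, the strong Markov property gives
$$N_S(s)=\E[f(X(t_n+s))\mid\mathcal F_S],\qquad N_S'(s)=\E[\CL f(X(t_n+s))\mid\mathcal F_S]\ \text{ for a.e. }s .$$
Since $\mathcal F_0\subseteq\mathcal F_S\subseteq\mathcal F_K$, it follows that
$$\E|N_S(s)-N_0(s)|^2\le\norm{P^{t_n+s-K}f}^2-\norm{P^{t_n+s}f}^2,\qquad \E|N_S'(s)|^2\le\norm{\CL P^{t_n+s-K}f}^2 .$$
Put $D:=N_S-N_0$, and integrate over $[-2K,2K]$. By \eqref{eq:pigeon}, $\E\int D^2\to0$. By \eqref{eq:derivative}, $\E\int(D')^2$ is bounded. Finally,
$$\max D^2\le\frac1{4K}\int D^2+2\int|DD'| .$$
Hence $\E\max D^2\to0$. The difference in \eqref{eq:translation} equals $D(S+\cdot)$, so the claim follows.

\medskip
\noindent{\it Step 3: The limit is periodic.} Along a subsequence, $(z_{X(0)},T)$ converges in law to a pair $(Z,T_\infty)$, with $\E T_\infty\le1$. By \eqref{eq:translation},
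\begin{equation}\label{eq:pairs}
(z_{X(0)},z_{X(r)})\Rightarrow(Z,Z(r+\cdot))\ \text{ for }r\ge0,\qquad (z_{X(0)},z_{X(T)})\Rightarrow(Z,Z(T_\infty+\cdot)).
\end{equation}
The first relation shows that the law of $Z$ is translation invariant. By the definition of a forgetting time, $X(0)$ and $X(T)$ are independent. So $Z$ is independent of its own translate $\widetilde Z:=Z(T_\infty+\cdot)$. Conditioning on $\widetilde Z$, we find a nonrandom $F\in\mathcal C$ such that $Z$ is a.s. a translate of $F$.

Let $\Gamma\subseteq\R$ be the closed group of periods of $F$. The map $u\mapsto F(u+\cdot)$ is a continuous injection of $\R/\Gamma$ into $\mathcal C$, so it has a Borel inverse on its image. Therefore $Z=F(U+\cdot)$ and $\widetilde Z=F(\widetilde U+\cdot)$, where $U$ and $\widetilde U$ are independent elements of $\R/\Gamma$. The law of $U$ is translation invariant, which rules out $\Gamma=\{0\}$.

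If $\Gamma=\R$, then $F$ is constant and $P^{t_n}f=c_0+o(1)$. By contraction, \eqref{eq:fixed-s} below holds, and we go to Step 7. Otherwise $\Gamma=p\mathbb Z$ with $p>0$, and $U$ is uniform on $\R/p\mathbb Z$. Then $T_\infty\bmod p=\widetilde U-U$ is uniform too. Hence $p/2\le\E T_\infty\le1$, that is,
\begin{equation}\label{eq:omega}
\omega:=2\pi/p\ge\pi .
\end{equation}

\medskip
\noindent{\it Step 4: The phase.} Let $\mathbb T$ be the unit circle in $\mathbb C$. The translates of $F$ form a compact subset of $\mathcal C$, on which $F(u+\cdot)\mapsto e^{i\omega u}$ is continuous. Extend this map to $\mathcal C$ by Tietze's theorem. Divide the extension by its modulus, and assign the value $1$ where it vanishes. This gives a Borel map $\Phi:\mathcal C\to\mathbb T$ which is continuous at every translate of $F$.

Put $\chi(x):=\Phi(z_x)$, and define $G:\mathbb T\to[0,1]$ by $G(e^{i\omega u})=F(u)$. By \eqref{eq:pairs} and the continuous mapping theorem, the law of $\chi$ under $\Pi$ tends to the uniform law $\lambda$ on $\mathbb T$. For the same reason, for every $s\ge0$,
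\begin{equation}\label{eq:phase}
P^{t_n}f=G(\chi)+o(1),\qquad (\lambda,G)=c_0,\qquad \E|\chi(X(s))-e^{i\omega s}\chi(X(0))|^2\to0 .
\end{equation}

Say that a sequence $w=w_n$ of functions with $|w|\le1$ has {\it frequency} $\xi\in\R$ if $P^sw=e^{i\xi s}w+o(1)$ for every $s\ge0$. Jensen's inequality and an expansion of the square give
$$\norm{P^sw-e^{i\xi s}w}^2\le\E|w(X(s))-e^{i\xi s}w(X(0))|^2\le2\norm{P^sw-e^{i\xi s}w}.$$
So $w$ has frequency $\xi$ if and only if the middle term tends to zero for every $s$. In particular, frequencies add under products and change sign under conjugation. By \eqref{eq:phase}, $\chi^j$ has frequency $j\omega$ for every $j\in\mathbb Z$.

If $w$ has frequency $0$, then $\ol P^Kw=w+o(1)$ for every $K$. By Lemma \ref{lem:shift}(a), $\ol P^Kw$ is within $4/K$ of $(\Pi,w)$ in $L^1(\Pi)$. Since $w$ is bounded, this gives $w=(\Pi,w)+o(1)$.

Now take {\it any} sequence of times $r_n\ge0$. The sequence $P^{r_n}\chi^j$ has frequency $j\omega$, because $P^{r_n}$ is a contraction which commutes with $P^s$. So $\chi^{-j}P^{r_n}\chi^j$ has frequency $0$. We conclude that
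\begin{equation}\label{eq:eigen}
\sup_{t\ge0}\norm{P^t\chi^j-a_j(t)\chi^j}\to0,\qquad\text{where } a_j(t):=\langle P^t\chi^j,\chi^j\rangle .
\end{equation}

\medskip
\noindent{\it Step 5: Decay of the harmonics.} Fix $j\ne0$ and put $g:=\int_0^1e^{-ij\omega s}P^s\chi^j\,ds$. Then $|g|\le1$, $g=\chi^j+o(1)$, and $g\in D(\CL)$ with
$$\CL g-ij\omega g=e^{-ij\omega}P^1\chi^j-\chi^j=o(1).$$
In particular, $\CE(g)\to0$. Let $y(t):=\norm{P^tg}^2$. By \eqref{eq:eigen}, uniformly in $t\ge0$,
$$y(t)=|a_j(t)|^2+o(1),\qquad \langle\CL P^tg,g\rangle=ij\omega\,a_j(t)+o(1).$$
Apply Lemma \ref{lem:energy} to $P^tg$ and $g$, and use \eqref{eq:dissipation}. There are positive numbers $\eps_n\to0$ such that, for large $n$ and all $t$,
$$j^2\omega^2\,(y(t)-\eps_n)\le-\tfrac12(\Sigma+1)\,y'(t).$$
Hence $y(t)\le\eps_n+\exp(-2j^2\omega^2t/(\Sigma+1))$. Put $u_n:=\theta\Sigma-t_n\ge\theta'\Sigma$. By \eqref{eq:omega},
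\begin{equation}\label{eq:decay}
\varlimsup|a_j(u_n)|\le e^{-\pi^2j^2\theta'} .
\end{equation}

\medskip
\noindent{\it Step 6: A Gaussian factor.} By a diagonal argument, assume $a_j(u_n/N)\to b_N(j)$ for all $j\in\mathbb Z$ and all integers $N\ge1$. Iterating \eqref{eq:eigen}, we get $b_1(j)=b_N(j)^N$. Take a nonnegative trigonometric polynomial $\sum_jc_j\zeta^j$ on $\mathbb T$. Then
$$0\le P^{u_n/N}\sum_jc_j\chi^j=\sum_jc_jb_N(j)\chi^j+o(1).$$
Since $\chi$ is asymptotically uniform, $\sum_jc_jb_N(j)\zeta^j\ge0$ on $\mathbb T$, and in particular at $\zeta=1$. Also $b_N(0)=1$. By Herglotz's theorem, $b_N(j)=\int\zeta^j\mu_N(d\zeta)$ for a probability measure $\mu_N$ on $\mathbb T$. Thus $\mu:=\mu_1=\mu_N^{*N}$ is infinitely divisible.

We use the L\'evy--Khintchine formula on $\mathbb T$ \cite[Chapter IV, Section 7]{Par}. It states that the infinitely divisible laws are exactly those with Fourier coefficients
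$$1_{\{j\in q\mathbb Z\}}\exp\Big(iaj-\gamma j^2+\int(\zeta^j-1-ij\im\zeta)\,\mathcal N(d\zeta)\Big),$$
where $q\ge0$ is an integer, $a\in\R$, $\gamma\ge0$, and the measure $\mathcal N$ integrates $1-\re\zeta$.

If $q=0$, then $\mu=\lambda$. Otherwise, use $1-\re\zeta^j\le j^2(1-\re\zeta)$ and dominated convergence. They give $-j^{-2}\log|b_1(j)|\to\gamma$ as $j\to\infty$ in $q\mathbb Z$. By \eqref{eq:decay}, $\gamma\ge\pi^2\theta'$. Hence $\mu$ is the convolution of a probability measure with the wrapped Gaussian law whose coefficients are $e^{-\pi^2j^2\theta'}$. In both cases,
$$\norm{\mu-\lambda}_{\TV}\le\Theta(\theta').$$
Approximate $G$ uniformly by trigonometric polynomials, and use \eqref{eq:phase} and \eqref{eq:eigen}. For every fixed $s\ge0$,
$$P^{\theta\Sigma+s}f=P^sP^{u_n}[G(\chi)]+o(1)=\int G(e^{i\omega s}\chi\zeta)\,\mu(d\zeta)+o(1).$$
The last integral is at most $(\lambda,G)+\Theta(\theta')$. Therefore
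\begin{equation}\label{eq:fixed-s}
\big(P^{\theta\Sigma+s}f-c_0-\Theta(\theta')\big)_+=o(1)\quad\text{for every }s\ge0 .
\end{equation}

\medskip
\noindent{\it Step 7: The maximum.} By Step 1, the random functions $s\mapsto P^{\theta\Sigma+s}f(X(0))$ are tight in $C[0,M]$. By \eqref{eq:fixed-s} and continuity, every limit is a.s. at most $c_0+\Theta(\theta')$ on the whole of $[0,M]$. The maximum is a continuous functional, and our functions take values in $[0,1]$. This gives \eqref{eq:goal}. \qed

\section{Lyapunov Functions and Explicit Rates of Convergence}

\subsection{Main results}

\begin{asmp}\label{asmp:lyap}
There are a Borel function $V:E\to[1,\infty)$, a forgetting time $T$, and constants $k>0$, $B\ge1$, $H\ge0$, such that for all $t$ and $x$,
$$P^tV(x)\le e^{-kt}V(x)+B,\qquad m_x\le H+k^{-1}\log V(x).$$
We put $R:=H+(1+\log B)/k$.
\end{asmp}

This is the integrated form of \eqref{eq:drift}, with $B=b/k$. The term $k^{-1}\log V(x)$ bounds the mean time to reach $C$, and $H$ bounds the mean forgetting time from points of $C$. If $C$ is a single point, then $H=0$. Nothing else is assumed about $P^t$.

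\begin{thm}\label{thm:lyap}
Under Assumption \ref{asmp:lyap} we have $m\le R$, and for all $x\in E$ and $t\ge0$:

\smallskip
\noindent{\rm(a)} $\displaystyle d_x(t)\le\frac43\,V(x)\exp\Big(-\frac t{2000\,(R+\sigma m^2)}\Big)$.

\smallskip
\noindent{\rm(b)} For every $\eta\in(0,1)$ there is a constant $C_\eta$, depending only on $\eta$, such that
$$d_x(t)\le C_\eta V(x)\exp\Big(-\frac{(1-\eta)\,\pi^2\,t}{\sigma m^2+C_\eta R}\Big).$$
\end{thm}

The next corollary treats the setting of \cite{LMT,IS}, where $\CL V\le-kV$ away from one point $o$. There, $e^{kt}V(X(t))$ is a supermartingale until $X$ hits $o$, which gives the hypothesis below.

\begin{cor}\label{cor:atom}
Let $T$ be the hitting time of a point $o$. Suppose that $\E_xe^{kT}\le V(x)<\infty$ for all $x$, and that $(\Pi,V)\le K$. Then $d_x(t)\le\frac43V(x)e^{-\varkappa t}$, where
$$\varkappa:=\frac{k^2}{2000\,\big[\,k(1+2\log(2K))+\sigma\log^2K\,\big]} .$$
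\end{cor}

\begin{proof}
By Lemma \ref{lem:atom} and Jensen's inequality, the function $x\mapsto\E_xe^{kT}$ satisfies Assumption \ref{asmp:lyap} with $H=0$ and $B=4K^2$. Also $m\le k^{-1}\log K$. Apply Theorem \ref{thm:lyap}(a).
\end{proof}

The constant $C_\eta$ comes from a compactness argument and is not explicit. In $L^2$ we have a bound which is both explicit and asymptotically sharp.

\begin{thm}\label{thm:L2}
Let $\tau>0$, and suppose that $\norm{f-(\Pi,f)}\le\tau\norm{\CL f}$ for all $f\in D(\CL)$. Then
$$\norm{P^tf-(\Pi,f)}\le\exp\Big(\frac\pi2-\frac t{16\tau+\sigma\tau^2}\Big)\norm{f-(\Pi,f)},\qquad f\in L^2(\Pi).$$
\end{thm}

\begin{rmk}
The process of section \ref{sec:circle} converges at rate $\pi^2$, in total variation and in $L^2$. It satisfies Assumption \ref{asmp:lyap} with $V\equiv1$, $B=1$, $k=v$ and $H=2/v$, so $R=3/v$. We may also take $\tau^{-2}=\pi^4+\pi^2v^2$, so that $\sigma\tau^2\le\pi^{-2}$. Letting $v\to\infty$, we see that the constant $\pi^2$ in Theorem \ref{thm:lyap}(b) and the coefficient of $\sigma\tau^2$ in Theorem \ref{thm:L2} are optimal.
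\end{rmk}

\subsection{Proof of Theorem \ref{thm:lyap}}
\noindent{\it Step 1: A smaller Lyapunov function.} By stationarity, $(\Pi,V\wedge N)\le(\Pi,(e^{-kt}V+B)\wedge N)$. Let $t\to\infty$ and then $N\to\infty$. This gives $(\Pi,V)\le B$, and hence $m\le R$.

Put $W:=V^p$, where $p:=1/(4+4\log B)$. Then $B^p\le e^{1/4}<1.3$ and $1/(pk)=4(R-H)$. By concavity and the inequality $\log W\le W/e$,
\begin{equation}\label{eq:W}
P^sW\le e^{-s/(4R)}W+1.3,\qquad(\Pi,W)\le1.3,\qquad m_x+m\le2.5\,R\,W(x).
\end{equation}

\medskip
\noindent{\it Step 2: Contraction.} For a signed measure $\xi$, put $\norm\xi_W:=(|\xi|,W)$. Take $\xi:=P^{t+2s}(x,\cdot)-\Pi$. By \eqref{eq:W} and Lemma \ref{lem:shift}(b),
$$\norm\xi_W\le3.6\,W(x),\qquad |\xi|(E)\le2\beta(t)+5RW(x)/s .$$
Also $\norm{\xi P^s}_W\le e^{-s/(4R)}\norm\xi_W+1.3\,|\xi|(E)$, and $3.6\,e^{-s/(4R)}\le5.3\,R/s$. Therefore
\begin{equation}\label{eq:contraction}
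\norm{P^{t+3s}(x,\cdot)-\Pi}_W\le\big(2.6\,\beta(t)+12R/s\big)\,W(x).
\end{equation}
Suppose the factor in parentheses is at most $\rho<1$, and put $t_0:=t+3s$. Integrating \eqref{eq:contraction}, we get $\norm{\xi P^{t_0}}_W\le\rho\norm\xi_W$ for every $\xi$ of total mass zero. By iteration and the monotonicity of $d_x$,
\begin{equation}\label{eq:iterate}
d_x(r)\le\rho^{\,r/t_0-1}\,V(x),\qquad r\ge0 .
\end{equation}

\medskip
\noindent{\it Step 3: Choice of constants.} For (a), apply \eqref{eq:tauber} with $M=16m$, Lemma \ref{lem:smooth}, and \eqref{eq:phi} with $c=16m$. They give $\beta(t)\le1/4$ for $t:=33m+512\,\sigma m^2$. With $s:=120R$ we may take $\rho=3/4$, and $t_0\le512(R+\sigma m^2)$. It remains to note that $\log(4/3)/512>1/2000$.

For (b), choose $\theta$ so large that $7\Theta(\theta)\le\rho:=e^{-(1-\eta)\pi^2\theta}$. By \eqref{eq:beta-sharp}, we have $\beta(t)\le2\Theta(\theta)$ for $t:=\theta\sigma m^2+Cm$, where $C$ depends only on $\eta$. With $s:=12R/\Theta(\theta)$, the factor in \eqref{eq:contraction} is at most $\rho$. Moreover, $t_0\le\theta(\sigma m^2+C_\eta R)$ for some $C_\eta\ge1/\rho$. Apply \eqref{eq:iterate}. \qed

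\subsection{Proof of Theorem \ref{thm:L2}}
Wei's theorem \cite[Theorem 1.3]{Wei} concerns a strongly continuous contraction semigroup on a Hilbert space, with generator $A$. It states that the norm of the semigroup at time $t$ is at most $e^{\pi/2-\Psi t}$, where
$$\Psi:=\inf\{\norm{Af-i\omega f}\mid f\in D(A),\ \norm f=1,\ \omega\in\R\}.$$
We apply it to the functions of mean zero. Rescale time so that $\tau=1$. Take $f\in D(\CL)$ with $(\Pi,f)=0$ and $\norm f=1$, and put $\delta:=\norm{\CL f-i\omega f}$. We must show that $\delta\ge1/(16+\sigma)$, so we may assume $\delta\le1/8$. Note that
$$|\omega|\ge1-\delta,\qquad\CE(f)\le\delta,\qquad\norm{P^sf-e^{i\omega s}f}\le s\delta .$$

\noindent{\it Step 1: The modulus is almost constant.} Put $u:=|f|$ and $c:=(\Pi,u)$. By positivity, $\langle P^su,u\rangle\ge|\langle P^sf,f\rangle|\ge1-s\delta$. On the other hand,
$$\norm{\ol P^4(u-c)}\le\norm{\CL\ol P^4(u-c)}=\tfrac14\norm{P^4(u-c)-(u-c)}\le\tfrac12\norm{u-c}.$$
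Hence $1-2\delta\le\langle\ol P^4u,u\rangle\le c^2+\frac12(1-c^2)$. This gives $c\ge c^2\ge1-4\delta$.

\medskip
\noindent{\it Step 2: A bounded test function.} Let $g:=f/\max(u,\frac12)$, the projection of $2f$ onto the unit disc. Then $|g|\le1$ and $\CE(g)\le4\CE(f)\le4\delta$. Pointwise, $f\ol g=\min(u,2u^2)\ge u-\frac14(1-u)^2$. Therefore
$$\langle f,g\rangle\ge c-\tfrac12(1-c)\ge1-6\delta,\qquad|\langle\CL f,g\rangle|\ge(1-\delta)(1-6\delta)-\delta\ge1-8\delta .$$
By Lemma \ref{lem:energy}, $(1-8\delta)^2\le\delta(4\delta+\sigma)$. It follows that $1\le(16+\sigma)\delta$. \qed

\subsection{Diffusions on metric graphs}
Let $E$ be a connected metric graph with finitely many oriented edges, some of which may be infinite rays. We subdivide any loops. On each edge, let $X$ solve $dX=g(X)\,dt+a(X)\,dW$, where $g$ and $a>0$ are continuous on the closed edge. Near each vertex $v$, let $X$ be a Walsh diffusion whose spinning measure $\mu_v$ charges every incident edge. See \cite{FS} for the stochastic calculus of such processes. As before, $X$ is non-explosive and has a stationary distribution.

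For an oriented cycle $\gamma$, define its {\it affinity}
$$A(\gamma):=\oint_\gamma\frac{2g}{a^2}\,dx+\sum_{v\in\gamma}\log\frac{\mu_v(\text{edge by which $\gamma$ leaves $v$})}{\mu_v(\text{edge by which $\gamma$ enters $v$})}.$$
Fix a spanning tree which contains the infinite rays. Each remaining edge $e$ closes a cycle $\gamma_e$, which we orient along $e$. Put $\ell_e:=\int_ea^{-1}dx$.

\begin{cor}\label{cor:graph}
We have $\sigma\le\ol\sigma:=\max_eA(\gamma_e)^2/(2\ell_e^2)$, where $\ol\sigma:=0$ for a tree. Thus Corollary \ref{cor:atom} holds for $X$ with the explicit number $\ol\sigma$ in place of $\sigma$.
\end{cor}

\begin{proof}
Put $u:=A(\gamma_e)/(2\ell_e)$ on each remaining edge $e$, and $u:=0$ on the tree. Let $X_0$ be the diffusion with drift $g_0:=g-au$, and with the same $a$ and $\mu_v$. Its affinity vanishes on every $\gamma_e$, and hence on every cycle.

So there is a positive function $w$ on the edges, with $w'/w=2g_0/a^2$, whose limits at each vertex $v$ are proportional to the weights of $\mu_v$. The generator of $X_0$ is $\frac{a^2}{2w}(wf')'$. Its vertex condition says that the outward limits of $wf'$ sum to zero. Therefore $X_0$ is symmetric with respect to $wa^{-2}dx$.

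The measure $\Pi$ is absolutely continuous, because the occupation measure of $X$ is. Since $u$ is bounded, Girsanov's theorem applies. It shows that $X_0$ does not explode, and that the relative entropy of $X$ with respect to $X_0$ on $[0,h]$ is at most $\frac h2\max u^2$. By Lemma \ref{lem:girsanov}, $\sigma\le2\max u^2=\ol\sigma$.
\end{proof}

\begin{rmk}
For the Walsh diffusions covered by \cite[Theorem 6.3]{IS}, the rate $k$ found there is better than ours. Corollary \ref{cor:graph} needs no stochastic domination and allows cycles. In that generality the rate $k$ is false, by section \ref{sec:circle}.
\end{rmk}

\section{Appendix}

For finite chains, the projection property used in the next proof is due to Wolfer and Watanabe \cite{WW}.

\begin{lemma}\label{lem:girsanov}
Let $P_0^h$, $h>0$, be Markov kernels which are symmetric with respect to a sigma-finite measure $\lambda_0$, and let $\Pi\ll\lambda_0$. Put $Q_h^0(dx,dy):=\Pi(dx)P_0^h(x,dy)$. If $\Ent(Q_h\mid Q_h^0)\le Ih$ for all $h$, then $\sigma\le4I$.
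\end{lemma}

\begin{proof}
Let $\rho:=d\Pi/d\lambda_0$. The measure $\ol Q_h$ has a symmetric density $\ol q$ with respect to the symmetric measure $\lambda_0(dx)P_0^h(x,dy)$. Put $\varphi(x,y):=\log(\ol q(x,y)/\rho(x))$, which is $\log(d\ol Q_h/dQ_h^0)$. Then
$$\Ent(Q_h\mid Q_h^0)=\Ent(Q_h\mid\ol Q_h)+\int\varphi\,dQ_h,$$
and $\varphi\in L^1(Q_h)$ because both entropies are finite.

The negative part of $\varphi$ is $\ol Q_h$-integrable. Hence the function
$$D(x,y):=\varphi(y,x)-\varphi(x,y)=\log\rho(x)-\log\rho(y)$$
has a $Q_h$-integrable negative part. Truncate $\log\rho$ at $\pm N$, and call the resulting difference $D_N$. By stationarity, $\int D_N\,dQ_h=0$. Since $(D_N)_\pm\uparrow D_\pm$, we get $\int D\,dQ_h=0$. Thus
$$\int\varphi\,dQ_h=\int\varphi\,d\ol Q_h=\Ent(\ol Q_h\mid Q_h^0)\ge0 .$$
Finally, $(1+y)\log(1+y)+(1-y)\log(1-y)\ge y^2$ for $|y|\le1$. By the antisymmetry of $\psi_h$,
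$$Ih\ge\Ent(Q_h\mid\ol Q_h)=\int(1+\psi_h)\log(1+\psi_h)\,d\ol Q_h\ge\frac12\int\psi_h^2\,d\ol Q_h=\frac{h\sigma_h}4 .$$
\end{proof}

\begin{lemma}\label{lem:atom}
Let $T$ be the hitting time of a point $o$, and let $V(x):=\E_xe^{kT}$ satisfy $(\Pi,V)\le K$. Then $P^tV\le e^{-kt}V+4K^2$.
\end{lemma}

\begin{proof}
Put $w(r):=P^rV(o)$. Splitting according to whether $T>t$, we get
$$P^tV\le e^{-kt}V+\sup_{r\ge0}w(r).$$
The first visit to $o$ after time $s$ is not earlier than $T$. So $V\le e^{ks}P^sV$, and hence $w(r)\le e^{ks}w(r+s)$.

Choose $c$ with $e^{kc}=2K$. Then $\PP_\Pi(T\le c)\ge1/2$. By stationarity and the strong Markov property,
$$K\ge\E_\Pi V(X(r+c))\ge\E_\Pi\big[w(r+c-T)1_{\{T\le c\}}\big]\ge\tfrac12e^{-kc}w(r).$$
Therefore $w(r)\le4K^2$.
\end{proof}

\end{document}
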